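# Entropy of compositions of overshears of $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every element of the overshear group, a dense subgroup of $\operatorname{Aut}(\mathbb C^2)$, has infinite topological entropy unless it is conjugate to a triangular map or to a polynomial automorphism.

## 1. Introduction

In one complex variable, topological entropy separates algebraic maps from transcendental ones. A polynomial of degree $d\ge1$ has entropy $\log d$ by Gromov [G] and Lyubich [Ly]. A transcendental entire function has infinite entropy, by Wendt [W] and by Benini, Fornæss and Peters [BFP]. In two variables the algebraic half is due to Friedland and Milnor [FM] and Smillie [Sm]. A polynomial automorphism of $\mathbb C^2$ is conjugate either to a triangular map, of entropy $0$, or to a composition of Hénon maps, whose entropy is the logarithm of its degree.

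Our aim is to extend this classification to transcendental maps. Call an automorphism *triangular* if it has the form
$$(z,w)\mapsto (cz+c',\ a(z)w+f(z)),$$
where $c\neq0$, the functions $a$ and $f$ are entire, and $a$ has no zeros. The *overshear group* $\mathcal G$ is generated by the triangular and the affine automorphisms. It contains all polynomial automorphisms, and by Andersén and Lempert [AL] it is a dense, proper subgroup of $\operatorname{Aut}(\mathbb C^2)$. By a *Hénon factor* we mean a non-affine map
$$H(z,w)=(a(z)w+f(z),\ z)$$
with $a$ and $f$ as above.

Dujardin [D] constructed Hénon factors of infinite entropy. Answering a question of Dujardin and Sibony, Arosio, Benini, Fornæss and Peters [ABFP1] proved that the entropy is infinite for every single factor with $a$ constant and $f$ transcendental. Kaur [Kau] adapted their proof to shift-like maps, and Boc Thaler [BT] has studied Fatou components of compositions. We determine the entropy on all of $\mathcal G$. The definition of entropy is recalled in the Appendix.

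**Theorem 1.1.** *Every $F\in\mathcal G$ satisfies exactly one of the following, where conjugacies are taken in $\mathcal G$.*

1. *$F$ is conjugate to a triangular map, and $h_{\rm top}(F)=0$.*
2. *$F$ is conjugate to a composition of polynomial Hénon factors, of total degree $d\ge2$, and $h_{\rm top}(F)=\log d$.*
3. *$F$ is conjugate to a composition of Hénon factors, at least one of which is transcendental, and $h_{\rm top}(F)=\infty$. In this case $F$ has hyperbolic horseshoes of arbitrarily large entropy.*

Thus, within $\mathcal G$, finite positive entropy forces a map to be polynomial in suitable coordinates. There is a similar statement for groups.

**Corollary 1.2.** *A finitely generated subgroup of $\mathcal G$ whose elements all have finite entropy is conjugate to a group of polynomial automorphisms or to a group of triangular maps.*

When the factors have constant Jacobian, all the horseshoes belong to one homoclinic class. For polynomial maps this is a theorem of Bedford, Lyubich and Smillie [BLS].

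**Theorem 1.3.** *Let $F$ be a composition of Hénon factors of constant Jacobian, at least one of them transcendental. For any two saddle periodic points $p,p'$, possibly equal, $W^u(p)$ and $W^s(p')$ intersect transversally at a point different from $p$.*

**Theorem 1.4.** *Such a map $F$ has a mixing invariant probability measure of infinite entropy whose support is the closure of the saddle periodic points.*

Measures of this kind are constructed in [ABFP2] for three classes of entire functions of one variable. Theorem 1.3 fails for general Hénon factors, see Example 3.6. We do not know whether Theorem 1.4 holds for them, nor what happens outside $\mathcal G$.

The proof in [ABFP1] rescales all variables by the same factor $R$, and this does not work for compositions. If $f=e^z$ alternates with $f=z^2$, the quadratic factor forces its variable to be $o(R)$. The rescaled exponential must then take the value $0$, which it omits. We give each factor its own scale, and obtain the scales as a fixed point of a monotone map. At these scales every transcendental factor has infinitely many points of non-normality, and every polynomial factor becomes a monomial. The choice of a root of that monomial is enough to avoid the omitted values.

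**Sources of the methods.** The dichotomy between quasi-normal and non-quasi-normal rescalings is Wendt's, and the counting of admissible triples follows [ABFP1]. The use of area growth follows [Sm] and [D]. Lemma 3.1 is in the spirit of Lewis's lemma [Le]. Section 4 combines the crossed mappings of [HO] with countable Markov chains, which are also used in [ABFP2].

## 2. Proof of the main theorem

### Notation

We write $D(c,r)$ for an open disk, $\mathbb D$ for the unit disk, and $M(r,g)=\max_{|z|\le r}|g(z)|$. If $g$ is transcendental entire, then $M(r,g)$ grows faster than every power of $r$, and $M(2r,g)/M(r,g)\to\infty$.

Most objects below depend on a parameter $R$, which runs through a sequence tending to infinity. We usually suppress this dependence, and we pass to subsequences freely.

### Reduction to a recurrence

**Lemma 2.1.** *Every $F\in\mathcal G$ is conjugate in $\mathcal G$ to a triangular map or to a composition of Hénon factors.*

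*Proof.* We argue as in [FM]. Let $\iota(z,w)=(w,z)$. An affine map is either triangular or of the form $e\,\iota\, e'$ with $e,e'$ triangular, and it is always conjugate to a triangular map. Among all words in $\iota$ and triangular maps that represent a conjugate of $F$, take one with the least number $k$ of letters $\iota$.

If $k\ge1$, we may take the word to be $\iota e_k\cdots\iota e_1$. No $e_n$ is affine. Otherwise either $k=1$ and the word is affine, or after a cyclic permutation the subword $\iota e_n\iota$ can be rewritten with at most one $\iota$. Both contradict minimality.

Now $\iota e_n=L_n H_n$, where $H_n$ is a Hénon factor and $L_n(z,w)=(z,c_nw+c_n')$. Each $H_{n+1}L_n$, with indices modulo $k$, is again a Hénon factor. $\square$

Let $F=H_k\circ\dots\circ H_1$ with $H_n(z,w)=(a_n(z)w+f_n(z),z)$, and extend the indices $k$-periodically to $\mathbb Z$. Put
$$E_n(u,x,v)=a_n(x)u+f_n(x)-v .$$
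Orbits of $F$ correspond to solutions of
$$E_n(x_{n-1},x_n,x_{n+1})=0,\qquad n\in\mathbb Z, \tag{2.1}$$
through $F^j(x_1,x_0)=(x_{jk+1},x_{jk})$.

We call the index $n$ *polynomial* or *transcendental* according to the nature of $H_n$. For a polynomial index, $a_n$ is constant and $f_n$ has degree $d_n\geq2$. From now on at least one index is transcendental.

### Rescaling limits

Let $\Gamma:\mathbb C\to\mathbb P^2$ be a sequence of holomorphic maps. We call $q\in\mathbb C$ a *rescaling point* if there are $\xi_R\to q$ and $\varepsilon_R\to0$ such that $\Gamma(\xi_R+\varepsilon_R\zeta)$ converges locally uniformly to a non-constant map $\gamma:\mathbb C\to\mathbb P^2$.

By the lemma of Zalcman and Brody [Z, Br], if the sequence is not normal at $q$, then $q$ is a rescaling point of a subsequence. Repeated extraction and a diagonal argument give the following alternative.

> After passing to a subsequence, either $\Gamma$ has infinitely many rescaling points, or $\Gamma$ converges locally uniformly outside a finite set.

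Fix a transcendental index and drop it from the notation. Given scales $U,V\ge1$ and $S\to\infty$, we consider
$$\Gamma(\xi)=[\,V: U a(S\xi): f(S\xi)\,]. \tag{2.2}$$
The equation $E(Uu,S\xi,Vv)=0$ says that $\Gamma(\xi)$ lies on a line determined by $(u,v)$. We will use the following observation:
$$\text{if } |f|\ge 1+|a| \text{ on arbitrarily large circles } |x|=r, \text{ then } f \text{ and } f/a \text{ are transcendental.} \tag{2.3}$$
Indeed, $|a|\le|f|$ and $|1/a|\le|f/a|$ on these circles. If $f$ or $f/a$ were a polynomial, then $a$ would be constant and $f$ a polynomial.

For any index $n$, define the *critical scale*
$$\Phi_n(U,V)=\max\Big(1,\ \inf\{|x| : |f_n(x)|\ge V+U|a_n(x)|\}\Big).$$
It is non-decreasing in $U$ and $V$. Since $a_n$ has no zeros, it tends to infinity with $U+V$.

**Lemma 2.2.** *Let $\Gamma$ be as in (2.2).*

*(a) Suppose that $S=R$, that $U,V\le R$, and that $\Gamma$ converges outside a finite set $Q$. Then*
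$$\frac{\log|f(R\xi)|}{\log R}\to+\infty\quad\text{and}\quad\frac{\log|(f/a)(R\xi)|}{\log R}\to+\infty$$
*locally uniformly on $\mathbb C\setminus Q$.*

*(b) Suppose that $f$ and $f/a$ are transcendental and $S=\Phi(U,V)<\infty$. Then a subsequence of $\Gamma$ has infinitely many rescaling points.*

*Proof.* Assume that $\Gamma\to[\gamma_0:\gamma_1:\gamma_2]$ outside a finite set $Q$. If $\gamma_0\not\equiv0$, choose a circle $|\xi|=\rho>2$ that avoids $Q$ and the zeros of $\gamma_0$. The maximum principle gives
$$M(2S,f)+U\,M(2S,a)=O(V). \tag{2.4}$$
If $\gamma_1\not\equiv0$, we get in the same way
$$M(2S,f/a)+V\,M(2S,1/a)=O(U). \tag{2.5}$$
In the remaining case
$$\frac{|f(S\xi)|}{V+U|a(S\xi)|}\to\infty\quad\text{locally uniformly on }\mathbb C\setminus Q. \tag{2.6}$$

(a) Either of (2.4) and (2.5) would make $a$ constant and $f$ a polynomial. So (2.6) holds, and $f$ and $f/a$ are transcendental by (2.3). Let $g$ be one of these two functions. On any relatively compact domain in $\mathbb C\setminus Q$, the function $\log|g(R\xi)|$ is eventually positive and harmonic. Its maximum on a circle $|\xi|=\rho$, divided by $\log R$, tends to infinity. Harnack's inequality gives the claim.

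(b) We have $|f|<V+U|a|$ on $|x|<S$, which excludes (2.6). Equality holds at a point of modulus $S$, so $M(S,f)\ge V$ and $M(S,f/a)\ge U$. As both functions are transcendental, this excludes (2.4) and (2.5). Hence no subsequence converges outside a finite set. $\square$

Let $q$ be a rescaling point of (2.2), and fix a corresponding limit $\gamma=[\gamma_0:\gamma_1:\gamma_2]$, with entire $\gamma_j$ having no common zero. We call $(u,v)\in\mathbb C^2$ *good for $q$* if $\gamma_2+u\gamma_1-v\gamma_0$ has an isolated zero.

**Lemma 2.3.** *(a) For every $u$ with at most one exception, there is at most one $v$ such that $(u,v)$ is not good. The same holds with the roles of $u$ and $v$ exchanged.*

*(b) Let $(u,v)$ be good. Then there are $\eta>0$ and closed disks $\Delta$, with $\Delta/S$ shrinking to $q$, such that the following holds for large $R$. Whenever $|u'-u|\le\eta$ and $|v'-v|\le\eta$, the function $E(Uu',\cdot,Vv')$ has a zero in $\Delta$ and none on $\partial\Delta$.*

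*Proof.* By Hurwitz's theorem, each of $\gamma_0,\gamma_1$ has no zeros or vanishes identically. They do not both vanish, since $\gamma$ is not constant.

(a) If $\gamma_0\not\equiv0$, normalize $\gamma_0=1$. Then $\gamma_2+u\gamma_1$ is constant for at most one $u$. For the other $u$ it omits at most one value $v$, by Picard's theorem. If $\gamma_0\equiv0$, normalize $\gamma_1=1$. Then $\gamma_2$ is non-constant and omits $-u$ for at most one $u$. The second assertion is symmetric.

(b) Put $x=S(\xi_R+\varepsilon_R\zeta)$. Divide $E(Uu',x,Vv')$ by $V$ in the first case above, and by $Ua(x)$ in the second. The quotient converges to $\gamma_2+u'\gamma_1-v'\gamma_0$. Apply Rouché's theorem on a small $\zeta$-disk around an isolated zero. $\square$

### Final preparations

The zeros in Lemma 2.3 may be multiple, so we will find orbits by a degree argument.

**Lemma 2.4.** *Let $G=(G_1,\dots,G_N)$ be holomorphic near a product $\Delta_1\times\dots\times\Delta_N$ of closed disks. Suppose that $G_n\ne0$ whenever the $n$-th variable lies on $\partial\Delta_n$. Then the number $m_n$ of zeros of $G_n$ in the $n$-th variable is independent of the other variables. The zeros of $G$ in the product are isolated, and there are $m_1\cdots m_N$ of them, counted with multiplicity.*

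*Proof.* The first claim is the argument principle. In $G_n$, contract all variables except the $n$-th to the centers of their disks. This homotopy has no zeros on the boundary of the product, so $G$ has degree $m_1\cdots m_N$. Its zero set is a compact analytic subset of the open polydisk, hence finite. $\square$

We call the index $n$ *proper at scale $R$* if there is $r_n\in[R/2,R]$ such that
$$|f_n(x)|>R\,(1+|a_n(x)|)\quad\text{for } |x|=r_n. \tag{2.7}$$
Polynomial indices are proper at all large scales. If $n$ is proper at scale $R\geq 1$, then $\Phi_n(U,V)\le R$ for $U,V\le R$.

### Main statement and proof

By Lemma 2.1, it suffices to compute the entropy of the three types of maps in Theorem 1.1. The three values then show that the types exclude each other. Triangular maps are treated in Lemma A.1, and polynomial compositions in [Sm]. The horseshoes come from Theorem A.3. It remains to prove the following.

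**Theorem 2.5.** *A composition of Hénon factors, at least one of which is transcendental, has infinite entropy.*

*Proof.* Choose a sequence $R\to\infty$ along which each index is either always proper or never proper.

**Case I: every index is proper.**

Let $\Delta_n=\overline{D(0,r_n)}$. By (2.7), $E_n(u,x,v)\neq0$ for $x\in\partial\Delta_n$ and $|u|,|v|\le R$. The number $m_n$ of its zeros in $\Delta_n$ is therefore the number of solutions of $f_n=c$ in $\Delta_n$, for any $|c|\le R$. For a polynomial index and large $R$, this is $d_n$. For a transcendental index, $f_n$ is transcendental by (2.3), so $m_n\to\infty$. Thus $d=m_1\cdots m_k\to\infty$.

Fix $R$ and put $x_0=0$. Let $Y_j$ be the set of $x_1$ for which $x_n\in\Delta_n$ for $1\le n\le jk+1$. By Lemma 2.4, the function $x_1\mapsto x_{jk+1}$ takes each value of $\Delta_1$ exactly $d^j$ times on $Y_j$. So $F^j(Y_j\times\{0\})$ has area at least $\pi r_1^2d^j$. Proposition A.2 gives $h_{\rm top}(F)\ge\log d$, and we let $R\to\infty$.

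**Case II: some index is not proper.**

*Step 1: the scales.* We look for $k$-periodic scales $S_n\in[1,R]$ with
$$S_n=R\ \text{ if $n$ is not proper},\qquad S_n=\Phi_n(S_{n-1},S_{n+1})\ \text{ if $n$ is proper}.$$
The right-hand sides define an order-preserving self-map of $[1,R]^k$. It has a fixed point by the Knaster–Tarski theorem. One of the scales equals $R$, and $\Phi_n(U,V)\to\infty$ with $U+V$, so all $S_n$ tend to infinity.

For a transcendental index $n$, consider (2.2) with $(U,S,V)=(S_{n-1},S_n,S_{n+1})$. After extraction it has infinitely many rescaling points. If $n$ is proper, this follows from (2.3) and Lemma 2.2(b). If $n$ is not proper, it follows from Lemma 2.2(a), whose conclusion would imply (2.7).

*Step 2: the polynomial indices.* Let $n$ be polynomial, and let $b_n$ be the leading coefficient of $f_n$. By the definition of $\Phi_n$ we have $|b_n|S_n^{d_n}\sim S_{n+1}+|a_n|S_{n-1}$. After extraction,
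$$\frac{E_n(S_{n-1}u,\ S_n\xi,\ S_{n+1}v)}{b_nS_n^{d_n}}\longrightarrow \xi^{d_n}-\alpha_nu-\beta_nv,\qquad |\alpha_n|+|\beta_n|=1, \tag{2.8}$$
locally uniformly. This leads to the limit equations
$$\xi_n^{d_n}=\alpha_n\xi_{n-1}+\beta_n\xi_{n+1}. \tag{2.9}$$
If $\alpha_n\ne0$ then $S_n=o(S_{n-1})$, and if $\beta_n\neq0$ then $S_n=o(S_{n+1})$. Hence, for adjacent polynomial indices,
$$\beta_n\ne0\ \Longrightarrow\ \alpha_{n+1}=0\ \text{ and }\ \beta_{n+1}\neq0, \tag{2.10}$$
and symmetrically in the other direction.

For a transcendental index $i$, let $i^-$ and $i^+$ be the previous and the next transcendental index. If the run $i<n<i^+$ is not empty, then by (2.10) it contains an index $m$ such that $\beta_n=0$ for $i<n<m$ and $\alpha_n=0$ for $m<n<i^+$. Given $\xi_i$ and $\xi_{i^+}$, we can therefore solve (2.9) on the run by extracting roots, from both ends towards $m$.

Say that $i+1$ is *attached to $i$* if it is polynomial and $\beta_{i+1}=0$. There are two possibilities.

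- If $i+1$ is attached to $i$, its equation is $\xi_{i+1}^{d_{i+1}}=\alpha_{i+1}\xi_i$. For $\xi_i\ne0$ we may choose $\xi_{i+1}$ among at least two values.
- If not, then either $i+1=i^+$, or all $\beta_n$ in the run are non-zero by (2.10). In both cases $\xi_i$ and $\xi_{i+1}$ determine $\xi_{i^+}$.

Likewise $i-1$ is attached to $i$ if it is polynomial and $\alpha_{i-1}=0$, and the same alternative holds on the left. No index is attached to both of its neighbors.

*Step 3: admissible words.* Fix a large integer $N$. For each transcendental $i$, choose a set $Q_i$ of $N$ non-zero rescaling points. All choices are made $k$-periodically.

For each $q\in Q_i$ we select roots for the neighbors attached to $i$, with $\xi_i=q$. By Lemma 2.3(a) we can do so as follows.

- If both neighbors are attached, select them so that $(\xi_{i-1},\xi_{i+1})$ is good for $q$.
- If exactly one is attached, select it so that the pair is good for all but at most one value of the other neighbor.

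For each $(q,q^+)\in Q_i\times Q_{i^+}$, fix a solution of (2.9) on the run between $i$ and $i^+$ that has these end values and uses the selected roots.

A triple $(q^-,q,q^+)\in Q_{i^-}\times Q_i\times Q_{i^+}$ now determines $(\xi_{i-1},\xi_{i+1})$. Call the triple *admissible* if this pair is good for $q$. For fixed $q$, the value $\xi_{i+1}$ is either the selected root or an injective function of $q^+$, and similarly for $\xi_{i-1}$. By Lemma 2.3(a), at most $2N$ of the $N^2$ pairs $(q^-,q^+)$ give a triple that is not admissible.

Let $\ell\ge3$ be the number of transcendental indices in $[1,3k]$. A *word* assigns a letter from $Q_i$ to each of them. Reading words cyclically, all consecutive triples are admissible for at least $N^\ell(1-2\ell/N)\ge N^\ell/2$ words. At least $N^{\ell-2}/2\ge N/2$ of these share their first two letters. Let $\mathcal W$ be such a family. In a bi-infinite concatenation of words of $\mathcal W$, every consecutive triple already occurs in one cyclic word, and so is admissible.

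*Step 4: the orbits.* A concatenation determines $\xi_n$ for all $n\in\mathbb Z$. For transcendental $i$, let $\Delta_i$ be the disk given by Lemma 2.3(b). Only finitely many triples occur, so one $\eta$ serves for all of them. For polynomial $n$, put $\Delta_n=S_n\cdot\overline{D(\xi_n,\eta_n)}$.

We choose the radii $\eta_n\le\eta$ in each run by starting at $m$ and moving outwards. Each is so small that $\xi^{d_n}-\xi_n^{d_n}\ne0$ on $|\xi-\xi_n|=\eta_n$, and each is much smaller than the one before. At the ends of the run, the disks $\Delta_i/S_i$ shrink to points. We can thus arrange, for large $R$, that
$$|\alpha_n||u-\xi_{n-1}|+|\beta_n||v-\xi_{n+1}|\le\tfrac12\,|\xi^{d_n}-\xi_n^{d_n}|$$
whenever $|\xi-\xi_n|=\eta_n$, $S_{n-1}u\in\Delta_{n-1}$ and $S_{n+1}v\in\Delta_{n+1}$.

Now fix a large $R$. By (2.8) and Lemma 2.3(b), the following holds for every concatenation and every $n$. If $x_{n\pm1}\in\Delta_{n\pm1}$, then $E_n(x_{n-1},\cdot,x_{n+1})$ has a zero in $\Delta_n$ and none on $\partial\Delta_n$. Lemma 2.4 gives solutions of (2.1) with $x_n\in\Delta_n$ on every finite interval of indices. By compactness there is one on all of $\mathbb Z$.

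The points $(x_1,x_0)$ of all such solutions, for all concatenations, form a compact set invariant under $F^3$. As $R$ is large, disks $\Delta_i$ that belong to different letters of $Q_i$ are disjoint. So on this set $F^3$ has the full shift $\mathcal W^{\mathbb Z}$ as a continuous factor, and
$$h_{\rm top}(F)\ge\tfrac13\log (N/2).$$
Since $N$ is arbitrary, the entropy is infinite. $\square$

Both cases occur. Case I holds for suitable $R$ when $k=1$, $a=1$ and $f$ is an infinite product with very sparse zeros, as in the example in [BFP]. Case II holds as soon as one $f_n$ is $e^z$.

*Proof of Corollary 1.2.* Let $\mathcal A$, $\mathcal E$ and $\mathcal P$ be the groups of affine, triangular and polynomial automorphisms. By Ahern and Rudin [AR], $\mathcal G=\mathcal A*_{\mathcal A\cap\mathcal E}\mathcal E$. By the Jung–van der Kulk theorem (see [FM]), $\mathcal P=\mathcal A*_{\mathcal A\cap\mathcal E}(\mathcal P\cap\mathcal E)$. Hence $\mathcal G=\mathcal P*_{\mathcal P\cap\mathcal E}\mathcal E$.

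By Theorem 1.1, every element of finite entropy fixes a vertex of the tree of this amalgam. A finitely generated group whose elements all fix a vertex has a common fixed vertex [Se, I.6.5]. $\square$

## 3. Intersections of stable and unstable manifolds

In this section and the next, all $a_n$ are constant. Replacing $k$ by a multiple, we assume in this section that the saddles under consideration are fixed.

Parametrize $W^u(p)$ by an injective entire curve $t\mapsto(x_1(t),x_0(t))$ on which $F$ acts as $t\mapsto\lambda t$, with $|\lambda|>1$. The recurrence (2.1) defines entire functions $x_n(t)$ with
$$x_{n+k}(t)=x_n(\lambda t). \tag{3.1}$$
In the same way $W^s(p')$ gives entire functions $y_n(s)$. The recurrence has the same form when read backwards, so each statement about the $x_n$ has a mirror image for the $y_n$.

If all indices strictly between $i$ and $n$ are polynomial, then every solution of (2.1) satisfies
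$$\max_{i\le l\le n}|x_l|\le\max(|x_i|,|x_n|,C_0), \tag{3.2}$$
where $C_0$ depends only on $F$. Indeed, at an interior maximum we have $|f_l(x_l)|\le(1+|a_l|)|x_l|$, which bounds $x_l$.

### Estimates from Harnack's inequality

A quantity depending on $R$ is *moderate* if it is $O(R^C)$ for some $C$. It is *huge* if its modulus eventually exceeds every $R^C$. After extraction, any quantity is one or the other. A function is moderate on a set if its supremum there is moderate.

**Lemma 3.1.** *Let $g$ be a sequence of holomorphic functions on $\mathbb D$. Suppose that $g(0)$ is moderate and that $M(\theta,g)$ is huge for some fixed $\theta<1$. Then there are disks $D(c,2\rho)\subset\mathbb D$ on which $g$ is moderate, with $|g(c)|\le1$ and $\max_{|t-c|\le\rho}|g|=R$.*

*Proof.* Put $u=\log^+|g|/\log R$ and $Z=\{|g|\le1\}$. For $z\in Z$, let $\rho(z)$ be the distance from $z$ to $\{u\ge1\}$. If $D(t,s)\subset\mathbb D$ and $\rho\ge s$ on $Z\cap D(t,s)$, then
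$$u(t)\le\max(1,3u(t'))\quad\text{for }|t-t'|\le s/2. \tag{3.3}$$
Indeed, if $D(t,s)$ meets $Z$ then $u(t)<1$. Otherwise $u$ is positive and harmonic on $D(t,s)$, and Harnack's inequality applies.

Let $\theta<\theta'<1$. If $\rho$ were bounded below on $Z\cap D(0,\theta')$ along a subsequence, then repeated use of (3.3) would bound $u$ on $|t|\le\theta$. So there are points $c\in Z\cap D(0,\theta')$ with $\rho(c)\to0$.

As long as some $z\in Z\cap D(c,3\rho(c))$ has $\rho(z)<\rho(c)/2$, replace $c$ by $z$. The total displacement is at most six times the initial value of $\rho$. We thus stay in a compact subset of $\mathbb D$, on which $\rho$ has a positive lower bound for each fixed $R$, and the process stops.

For the final point $c$ and $\rho=\rho(c)$, inequality (3.3) holds with $s=\rho/2$ at every $t\in D(c,2\rho)$. Eight steps give $u\le3^8$ on this disk. $\square$

The next lemma is a form of Pólya's inequality for composite functions.

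**Lemma 3.2.** *Let $f$ be transcendental entire. Let $g$ be a sequence of holomorphic functions on $\mathbb D$ with $g(0)=O(1)$ and $M(1/2,g)\ge R$. Then $M(3/4,f\circ g)$ is huge.*

*Proof.* Let $w_1,w_2$ be points of maximum modulus of $f$ on $|x|=\varepsilon R$ and $|x|=2\varepsilon R$. Suppose that $g$ omits both on $|t|<3/4$. Schottky's theorem, applied to $(g-w_1)/(w_2-w_1)$, gives $M(1/2,g)\le C\varepsilon R$ for large $R$, with $C$ absolute. This is impossible for small fixed $\varepsilon$. Hence $M(3/4,f\circ g)\ge M(\varepsilon R,f)$. $\square$

### Unstable manifolds at a prescribed scale

**Proposition 3.3.** *Let $n$ be transcendental, and let $R\to\infty$ be any sequence. After extraction and affine changes of the variable $t$, the functions $x_n/R$ converge to a non-constant entire function, and $x_{n-1}$ is moderate on compact sets.*

*Proof.* Consider the following two properties.

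- $(P_n)$: There are disks $D(c,2\rho)$ on which $x_{n-1}$ and $x_n$ are moderate, with $|x_n(c)|\le1$ and $\max_{|t-c|\le\rho}|x_n|\ge R$.
- $(P'_j)$: There are disks on which $x_{j-1}$ is moderate, such that $x_j$ is moderate at the center and has a huge maximum on a concentric disk, smaller by a fixed ratio.

For transcendental $n$, Lemma 3.2 shows that $(P_n)$ implies $(P'_{n+1})$.

Next, $(P_j')$ implies $(P_n)$ for the first transcendental $n\ge j$. Indeed, $x_n$ is a polynomial in $x_{j-1}$ and $x_j$, so it is moderate at the center. Its maximum on the smaller disk is huge by (3.2). Apply Lemma 3.1 to $x_n$. On the resulting disk $x_{n-1}$ is moderate, again by (3.2).

We now show that some $(P'_j)$ holds along a subsequence. By (3.1) and (3.2), some $x_i$ with $i\in(-k,0]$ transcendental is non-constant. Choose $r$ so that the largest of the numbers $M(r,x_i)$, over the transcendental $i\in(-k,0]$, equals $R$. For an index $i$ attaining this maximum, $M(2r,f_i\circ x_i)$ is huge by Lemma 3.2. After extraction, one of $M(2r,x_{i\pm1})$ is huge.

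On the other hand, (3.1) and (3.2) give $M(|\lambda|^mr,x_j)\le R$ for $j\le-(m+1)k$. Put $r_j=(3-j)r$. Then $M(r_{j_0},x_{j_0})\le R$ for some fixed $j_0<-k$. After extraction, each $M(r_j,x_j)$ with $j_0\le j\le1$ is moderate or huge. The first index $j$ for which it is huge satisfies $(P_j')$ on $D(0,r_{j-1})$.

Hence $(P_n)$ holds for all large transcendental $n$, and by (3.1) for all transcendental $n$. Apply this with $R^2$ in place of $R$, and identify $D(c,2\rho)$ with $\mathbb D$. The functions $x_n/R$ tend to $0$ at the center and are unbounded on the half disk, so they are not normal. Zalcman's lemma completes the proof. $\square$

Call $q$ a *simple value* of an entire function if it has a simple preimage. By Nevanlinna's ramification theorem, all values of a non-constant entire function are simple, with at most two exceptions.

**Lemma 3.4.** *Let $n$ be transcendental and $R\to\infty$. After extraction, there are scales $U\in[1,R]$ such that the following holds for all but finitely many $q\in\mathbb C$. On a neighborhood of $q$ there are two uniformly convergent sequences of holomorphic functions $\sigma$, whose limits differ at $q$, such that the curve $t\mapsto(x_{n-1}(t),x_n(t))$ contains the graphs $x_{n-1}=U\sigma(x_n/R)$.*

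*Proof.* Let $i=n^-$. Put $S_n=R$ and $S_l=\Phi_l(1,S_{l+1})$ for $i\le l<n$, and let $U=S_{n-1}$. Then $M(S_l,f_l)=S_{l+1}+|a_l|$. Hence $S_l\to\infty$ and $S_l=o(S_{l+1})$, and every power of $S_i$ is $o(S_{i+1})$.

Proposition 3.3, for the index $i$ and the sequence $S_i$, gives $x_i/S_i\to X$ with $X$ non-constant and $x_{i-1}=o(S_{i+1})$. By Lemma 2.2(b), the maps $[S_{i+1}:a_i:f_i(S_i\xi)]$ have infinitely many rescaling points. Since $a_i/S_{i+1}\to0$, at each of them $f_i(S_i(\xi_R+\varepsilon_R\zeta))/S_{i+1}$ converges to a non-constant entire function $G$.

Choose a rescaling point $b$ that is a simple value of $X$. Inverting $x_i/S_i$ near a simple preimage of $b$, we parametrize pieces of our curve by $x_i=S_i(\xi_R+\varepsilon_R\zeta)$. On them
$$x_i/S_i\to b,\qquad x_{i+1}/S_{i+1}\to G(\zeta),$$
locally uniformly in $\zeta\in\mathbb C$.

If $n=i+1$, do this for two different points $b$, and let $q$ be a simple value of both functions $G$. Inverting $x_n/R$ gives two graphs, whose limits are the two constants $b$.

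If $n>i+1$, the recurrence gives $x_l/S_l\to X_l$ for $i<l\le n$, where $X_{i+1}=G$ and $X_{l+1}=c_lX_l^{d_l}$ with $c_l\ne0$. For all but finitely many $q$, the $d_{n-1}$-th roots of $q/c_{n-1}$ are non-zero simple values of $X_{n-1}$. Two different roots give the two graphs. $\square$

### Existence of intersections

**Proposition 3.5.** *The parametrized curves $W^u(p)$ and $W^s(p')$ have an isolated intersection.*

*Proof.* Fix a transcendental index $\nu$. Choose points $b\to\infty$ with $|f_\nu(b)|\le1$, and put $R=4|b|$. We may assume that $b/R\to b_\infty$. For each transcendental $n$ modulo $k$, let $U$ and $V$ be the scales given by Lemma 3.4 and by its mirror image. Consider (2.2) with these scales and $S=R$.

**Case I: for some $n$ there are infinitely many rescaling points.**

Choose a rescaling point $q$ outside the two exceptional finite sets. Near $Rq$ we have two graphs $x_{n-1}=U\sigma(x_n/R)$ and two graphs $y_{n+1}=V\sigma'(y_n/R)$. By Lemma 2.3(a), one of the four pairs $(\sigma,\sigma')$ has a limit at $q$ that is good. By Lemma 2.3(b), and a linear homotopy from $(\sigma,\sigma')$ to this limit, the function
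$$x\mapsto E_n\big(U\sigma(x/R),\,x,\,V\sigma'(x/R)\big)$$
has an isolated zero in $\Delta$. This zero gives the required intersection.

**Case II: all these sequences converge outside a finite set $Q$.**

By Lemma 2.2(a), for every transcendental $n$ the function $f_n(R\xi)$ is huge, locally uniformly outside $Q$. Choose $\rho\in(1/2,1)$ so that the circle $|\xi|=\rho$ avoids $Q$. Then (2.7) holds for all indices with $r_n=r=\rho R$.

Let $X$ be the limit of $x_\nu/R$ from Proposition 3.3. It takes one of the values $0$ and $b_\infty$. Around such a point, choose a small closed disk on which $|X|<1/3$, and on whose boundary $X$ avoids $Q\cup\{0,b_\infty\}$. Let $\mathcal D$ be the corresponding disk in the $t$-plane.

For large $R$ we have $|x_\nu|<r$ on $\mathcal D$, and $x_{\nu+1}$ is uniformly huge on $\partial\mathcal D$. At some point of $\mathcal D$ we have $x_\nu\in\{0,b\}$, and there $x_{\nu+1}$ is moderate. By the minimum principle, $x_{\nu+1}$ has a zero in $\mathcal D$.

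Let $\nu'=\nu+2k$. In the same way we find a disk $\mathcal D'$ on which $|y_{\nu'}|<r$, such that $y_{\nu'-1}$ has a zero in $\mathcal D'$ and is huge on $\partial\mathcal D'$.

Take unknowns $t\in\mathcal D$, $s\in\mathcal D'$ and $|\omega_l|\le r$ for $\nu<l<\nu'$. Write $\omega_\nu=x_\nu(t)$ and $\omega_{\nu'}=y_{\nu'}(s)$, and consider the system
$$x_{\nu+1}(t)=\omega_{\nu+1},\qquad E_l(\omega_{l-1},\omega_l,\omega_{l+1})=0\quad(\nu<l<\nu'),\qquad y_{\nu'-1}(s)=\omega_{\nu'-1}.$$
Lemma 2.4 applies, and each equation has at least one zero in its own variable. So there is an isolated solution. It describes an orbit lying on both manifolds. $\square$

*Proof of Theorem 1.3.* By Theorem 1.1 there is a saddle $o\ne p$ with a transverse homoclinic point. By the inclination lemma, every compact disk in $W^u(o)$ is a limit of disks in $W^u(o)$ that are disjoint from it.

As in [BLS], this turns an isolated tangency of $W^u(o)$ with another curve into a transverse intersection. In local coordinates the two curves are $w=0$ and $w=z^m$. A nearby disjoint disk is $w=g(z)$, with $g$ small and without zeros. By Rouché's theorem, $z=g(z)^{1/m}$ has one solution for each of the $m$ branches of the root. These solutions are distinct, so all $m$ solutions of $z^m=g(z)$ are simple.

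By Proposition 3.5, $W^u(o)$ therefore meets $W^s(p')$ transversally. By symmetry, $W^u(p)$ meets $W^s(o)$ transversally. The inclination lemma gives transverse points of $W^u(p)\cap W^s(p')$ arbitrarily close to a point of $W^u(o)$. Since $p\notin W^u(o)$, they can be taken different from $p$. $\square$

**Example 3.6.** Let $H_1(z,w)=(\tfrac12e^zw,z)$ and $H_2(z,w)=(2e^zw,z)$. The map $F=H_2\circ H_1$ satisfies $F(z,0)=(2z,0)$ and $F(0,w)=(0,w/2)$. The origin is a saddle whose invariant manifolds are the two axes, so it has no homoclinic points. The entropy of $F$ is nevertheless infinite, by Theorem 1.1.

## 4. A mixing measure of infinite entropy

A *box* at a saddle is a holomorphic chart $\overline{\mathbb D}{}^2$ centered at it, in which $\{w=0\}$ and $\{z=0\}$ are local unstable and stable manifolds. A *branch of length $\tau\geq1$* from a box $B$ to a box $B'$ is a holomorphic map $\psi=(\psi_1,\psi_2):\mathbb D^2\to(\tfrac12\mathbb D)^2$ such that, in the two charts,
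$$F^\tau(\psi_1(z',w),\,w)=(z',\,\psi_2(z',w)).$$
Its *central segment* is the orbit segment with $z'=w=0$. We use four standard facts.

1. A branch contracts the Kobayashi metric of $\mathbb D^2$ by the factor $1/2$. By the contraction principle, a finite chain of branches composes to a branch. A bi-infinite chain is followed by a unique orbit, which depends continuously on the chain.

2. Two branches of equal length between the same boxes coincide if they share an orbit segment. Indeed, both give a local inverse of $(z,w)\mapsto(z',w)$. There are only finitely many of each length, because their central segments correspond to simple zeros of a holomorphic function on a compact set.

3. A central segment lies on a transverse intersection of an unstable and a stable manifold. Conversely, by the inclination lemma, every such transverse orbit contains the central segment of a branch. In particular, the orbit of a saddle gives *trivial* branches from its box to itself, whose lengths are all large multiples of the period.

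4. Let $\Lambda$ be a horseshoe of entropy greater than $h$, and let $B'$ be a small box at a periodic point $o\in\Lambda$. Then for arbitrarily large $\tau$ there are at least $e^{h\tau}$ branches of length $\tau$ from $B'$ to itself. Indeed, the symbolic coding gives that many orbit segments in $\Lambda$ from $W^u_{\rm loc}(o)$ to $W^s_{\rm loc}(o)$, with both ends as close to $o$ as we like. By uniform hyperbolicity, the graph transform along these segments is defined on boxes of a fixed size. So each is the central segment of a branch.

*Proof of Theorem 1.4.* Fix a saddle $p$ and a box $B$ at $p$. Let $N_\tau$ be the number of branches of length $\tau$ from $B$ to itself. By Theorem 1.3 and fact 3, there are branches from $B$ to any other box and back. Theorem 1.1 and facts 1, 2 and 4 then give
$$\limsup_{\tau\to\infty}\frac{\log N_\tau}{\tau}=\infty.$$
Since $W^u(p)$ meets $W^s(F(p))$ transversally, some branch has length $-1$ modulo the period of $p$. So the lengths that occur have greatest common divisor $1$.

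Choose increasing $\tau_m$ with $\log N_{\tau_m}\ge2^m\tau_m$. Put $\pi_{\tau_m}=c\,2^{-m}/\tau_m$, and $\pi_\tau=c\,2^{-\tau}$ for the other $\tau$ with $N_\tau>0$, where $c$ makes the sum equal to $1$. Then
$$\sum\tau\,\pi_\tau<\infty,\qquad\sum\pi_\tau\log N_\tau=\infty.$$

Choose branches independently, giving probability $\pi_\tau/N_\tau$ to each branch of length $\tau$. Let $(\Omega,\nu)$ be the tower over this Bernoulli shift whose height is the length of the branch. It is an irreducible, aperiodic, positive recurrent Markov chain, hence mixing. Its entropy is infinite by Abramov's formula. Fact 1 gives a continuous semiconjugacy $\varphi:\Omega\to\mathbb C^2$ to $F$, so $\mu=\varphi_*\nu$ is invariant and mixing.

By fact 2, a point of $\Omega$ is determined by its image under $\varphi$ together with the set of times at which its branches start. These times form a process on two symbols. Hence $h_\nu\le h_\mu(F)+\log2$, and $h_\mu(F)=\infty$.

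The support of $\mu$ is the closure of $\varphi(\Omega)$. Chains with only finitely many non-trivial branches are dense in $\Omega$. By facts 1 and 3, they code exactly the cycle of $p$ and its transverse homoclinic orbits. By the Birkhoff–Smale theorem, the closure of these orbits is the closure of the saddles homoclinically related to $p$. By Theorem 1.3, these are all the saddles. $\square$

## Appendix: Topological entropy on $\mathbb C^2$

As in [ABFP1], $h_{\rm top}(F)$ is the supremum of the entropy of $F|_X$ over all compact invariant sets $X$, and it is $0$ if there are none. It is invariant under topological conjugacy, and $h_{\rm top}(F^m)=m\,h_{\rm top}(F)$ for $m\geq 1$.

The restriction of $F$ to a closed ball extends to a $C^\infty$ diffeomorphism of $S^4$. Results on compact manifolds therefore apply to orbits that stay in a bounded set.

**Lemma A.1.** *A triangular map has zero entropy.*

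*Proof.* The map $z\mapsto cz+c'$ has zero entropy on compact invariant sets. By Bowen's inequality [Bo, Theorem 17], it suffices to show that each vertical fiber of a compact invariant set $X$ has zero entropy.

Every iterate maps a vertical line to a vertical line by a similarity. A $(j,\delta)$-separated subset of a fiber is therefore $\delta$-separated at the single time $i<j$ at which the ratio of similarity is largest. Its cardinality is bounded in terms of $\delta$ and $X$. $\square$

**Proposition A.2.** *Let $F\in\operatorname{Aut}(\mathbb C^2)$, let $X$ be compact, and let $D$ be a closed disk in a complex line. Suppose that the sets $Y_j\subset D$ satisfy $F^i(Y_j)\subset X$ for $0\le i\le j$, and $\operatorname{area}F^j(Y_j)\ge c\,d^j$ with $c>0$. Then $h_{\rm top}(F)\ge\log d$.*

*Proof.* Let $\varepsilon>0$. Yomdin's theorem [Y], applied to an extension of $F$ to $S^4$, gives $\delta>0$ and $C$ with the following property. The part of $D$ in any $(j,\delta)$-Bowen ball has a $j$-th image of area at most $Ce^{\varepsilon j}$.

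A maximal $(j,\delta)$-separated subset of $Y_j$ therefore has at least $cC^{-1}d^je^{-\varepsilon j}$ points. Averaging along the orbit segments of these points gives, in the limit, an invariant measure carried by $X$ with entropy at least $\log d-\varepsilon$ [KH, Lemma 4.5.2]. Its support is a compact invariant set with at least this entropy. $\square$

**Theorem A.3** (Katok). *If $F\in\operatorname{Aut}(\mathbb C^2)$ and $0<h<h_{\rm top}(F)$, then $F$ has a hyperbolic horseshoe of entropy greater than $h$.*

*Proof.* By the variational principle there is a compactly supported ergodic measure of entropy greater than $h$. It has two complex Lyapunov exponents. By Ruelle's inequality for $F$ and $F^{-1}$, one is positive and the other negative.

The entropy of an ergodic hyperbolic measure is approximated by that of horseshoes lying in any neighborhood of its support. See [Ka] and [KH], and [ACW] for arbitrary dimension. $\square$
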